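# A short proof of sharp multi-bubble stability for the Brezis–Nirenberg problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, including optimality, of the theorem of Chen, Kim and Wei on the stability of Struwe's decomposition for the Brezis–Nirenberg equation with interior bubbles. The interactions between bubbles are controlled by the convexity of $t_+^p$ and the sign of the dilation mode. No interaction asymptotics, bubble trees or pointwise estimates of the remainder are needed. We also show that the original statement needs a nondegeneracy condition at zeros of the three-dimensional Robin function, and we find the exact condition.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a smooth bounded domain and let $0<\lambda<\lambda_1(\Omega)$. Put
$$m=\tfrac{n-2}2,\qquad p=\tfrac{n+2}{n-2},\qquad L=-\Delta-\lambda .$$
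On $H^1_0(\Omega)$ we use the scalar product $\langle u,v\rangle=\int(\nabla u\cdot\nabla v-\lambda uv)$, with norm $\|\cdot\|$ and dual norm $\|\cdot\|_*$. We write $G$ for $L^{-1}$ and for its kernel. The residual of $u$ is
$$\Gamma(u)=\|Lu-u_+^p\|_* .$$

The bubbles
$$U_{\delta,\xi}=a\,\delta^m r^{-2m},\qquad r=(\delta^2+|x-\xi|^2)^{1/2},\qquad a=(n(n-2))^{m/2},$$
solve $-\Delta U=U^p$ in $\mathbb R^n$. Their two projections $P_{\delta,\xi},V_{\delta,\xi}\in H^1_0(\Omega)$ are defined by
$$-\Delta P_{\delta,\xi}=U_{\delta,\xi}^p,\qquad LV_{\delta,\xi}=U_{\delta,\xi}^p .$$
The interaction of two bubbles is measured by
$$q_{ij}=(\delta_i\delta_j/D_{ij}^2)^m,\qquad D_{ij}^2=\delta_i^2+\delta_j^2+|\xi_i-\xi_j|^2 .$$

Fix $\nu\ge1$, a nonempty compact set $K\subset\Omega$, and a nonnegative solution $u_0\in H^1_0(\Omega)$ of $Lu_0=u_0^p$. Either $u_0=0$ or $u_0>0$. In the second case, assume that $L-pu_0^{p-1}$ has trivial kernel in $H^1_0(\Omega)$.

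Call a nonnegative $u\in H^1_0(\Omega)$ **$\varepsilon$-close** if there are $\tilde\delta_i\le\varepsilon$ and $\tilde\xi_i\in K$, with $\tilde q_{ij}\le\varepsilon$ for $i\ne j$, such that
$$\Big\|u-u_0-\sum_{i=1}^\nu U_{\tilde\delta_i,\tilde\xi_i}\Big\|_{H^1(\Omega)}\le\varepsilon .$$

If $n\le4$ and $u_0=0$, let $\mathcal M$ be the set of sums $\sum_{i=1}^\nu V_{\delta_i,\xi_i}$. Otherwise let $\mathcal M$ be the set of sums $u_0+\sum_{i=1}^\nu P_{\delta_i,\xi_i}$. The parameters range over all of $(0,\infty)\times\Omega$. Set
$$\zeta(t)=\begin{cases}t^{3/4}&n=5,\ u_0=0,\\ t|\log t|^{1/2}&n=6,\\ t^{p/2}&n\ge7,\ \nu\ge2,\\ t&\text{otherwise.}\end{cases}$$
For $n=3$, the Robin function is $\varphi(x)=\lim_{z\to x}\big(|x-z|^{-1}-4\pi G(x,z)\big)$.

**Theorem 1.** *If $n=3$ and $u_0=0$, assume:*

- **(H1)** *if $\nu\ge2$, then $\varphi\le0$ on $K$;*
- **(H2)** *$\varphi$ and $\nabla\varphi$ have no common zero in the closure of $K\cap\{\varphi<0\}$.*

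*Then the following hold.*

(a) *There are $\varepsilon,C>0$, depending only on $\Omega,\lambda,u_0,\nu,K$, such that for every $\varepsilon$-close $u$ some $\sigma'\in\mathcal M$ satisfies*
$$\|u-\sigma'\|\le C\zeta(\Gamma(u)).$$

(b) *The rate is optimal. There are $c>0$ and $\varepsilon_k$-close functions $u_k$, with $\varepsilon_k\to0$, such that $0<\Gamma(u_k)\to0$ and $\operatorname{dist}(u_k,\mathcal M)\ge c\,\zeta(\Gamma(u_k))$.*

When $n\ge4$ or $u_0>0$, this is Theorem 1.1 of Chen, Kim and Wei [3]. We refer throughout to the arXiv version of June 2025.

When $n=3$, $u_0=0$ and $\nu\ge2$, they assume $\varphi(\tilde\xi_i)<0$. This gives (H1) after replacing $K$ by the closure of $K\cap\{\varphi<0\}$.

Condition (H2) is automatic if $\varphi$ has no zero on $K$. The argument in [3] tacitly uses the absence of zeros when it controls $\delta$ by $|\varphi(\xi)|\delta$, but the statement there does not exclude them. The next result shows that (H2) is exactly what is needed.

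**Theorem 2.** *Let $n=3$ and $u_0=0$. If (H2) fails, then conclusion (a) is false, even for functions whose centres satisfy $\varphi(\tilde\xi_i)<0$. There exist $\Omega,\lambda,K$ for which (H1) holds and (H2) fails.*

Thus we prove [3, Theorem 1.1] in every case in which it is true. We do not treat the separate result in [3] on a single bubble approaching the boundary.

### 1.2. Previous work and what is new

Theorem 1 quantifies Struwe's compactness theorem [11]. In $\mathbb R^n$ the sharp estimates are due to Ciraolo–Figalli–Maggi [4] for one bubble, Figalli–Glaudo [8] for $n\le5$, and Deng–Sun–Wei [7] for $n\ge6$.

The only earlier proof we know on domains is that of [3]. It expands the projections of three error terms, with cases according to the dimension and the relative position of the bubbles. For $n=6$ it develops a weighted $L^\infty$ linear theory on bubble trees. Optimality requires further pointwise estimates of the remainder.

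Some simplifications are known for related equations. Dai, Hu and Peng [5] avoid $L^\infty$ estimates for the Hartree equation by estimating the interaction directly in the dual norm; they still use bubble trees and interaction asymptotics. Wei, Yan and Yang [12] use the dual norm, a resolvent projection and a signed dilation pairing for one bubble on a hyperbolic background.

We also work in the dual norm. We keep the usual best-approximation scheme [1], an induction on scales as in [7, 8], and the compactness argument of [3] for the linearized operator. The new points are these.

1. **Convexity replaces interaction asymptotics.** In the exact identity (13), all significant interactions lie in one nonnegative Taylor remainder. Fatou's lemma bounds it below, for all dimensions and all configurations at once. The solution $u_0$ is treated as one more bubble.
2. **One radial integral gives all interaction rates.** Hardy's inequality reduces the dual norm of the interaction to $\int_1^R t^{n-7}dt$. Dimension six needs no separate argument.
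3. **Optimality follows from the Lipschitz continuity of $\Gamma$.** One tower of bubbles serves in all cases, and no pointwise or lower bound for the correction term is needed.

Theorem 2 is also new. No lemma from the stability papers above is used.

## 2. Conventions and standard facts

We argue along sequences, omit the index, and pass to subsequences freely. The notation $A\lesssim B$ means that eventually $A\le CB$, with $C$ independent of the index and of the point $x$. We write $A\simeq B$ for a two-sided bound, and $t_\pm=\max(\pm t,0)$. Put
$$\partial_0=\delta\,\partial/\partial\delta,\qquad \partial_k=\delta\,\partial/\partial\xi_k\quad(1\le k\le n),\qquad Z^k=\partial_kU_{\delta,\xi}.$$
Then $|Z^k|\le mU$ and $Z^0=mU(|x-\xi|^2-\delta^2)/r^2$. For $(\delta,\xi)=(1,0)$ we write $\mathsf U$ and $\mathsf Z^k$.

Besides the Sobolev, Hardy and Rellich theorems and elliptic regularity (in particular, $u_0$ is bounded), we use two classical facts.

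- The operator $L$ satisfies the maximum principle on subdomains of $\Omega$. Moreover $0<G(x,z)\lesssim|x-z|^{2-n}$, and the reverse bound holds on compact subsets of $\Omega$.
- The solutions of $-\Delta\phi=p\mathsf U^{p-1}\phi$ in $D^{1,2}(\mathbb R^n)$ are the linear combinations of $\mathsf Z^0,\dots,\mathsf Z^n$ [2, 10].

By Hardy's inequality, uniformly in $(\delta,\xi)$,
$$\|f\|_*\lesssim\|rf\|_{L^2(\Omega)}.\tag{1}$$
The dual norm is monotone: $|f_1|\le f_2$ implies $\|f_1\|_*\le\|f_2\|_*$, because $\phi$ and $|\phi|$ have the same norm.

Let $F(v)=v-G(v_+^p)$, so that $\Gamma(v)=\|F(v)\|$. The derivative $F'(v)\phi=\phi-pG(v_+^{p-1}\phi)$ is self-adjoint. By the Hölder and Sobolev inequalities, $F'$ is bounded and Hölder continuous on bounded sets. In particular, on bounded sets,
$$|\Gamma(u)-\Gamma(v)|\lesssim\|u-v\|.\tag{2}$$

## 3. One bubble

Dropping the parameters, put
$$Y^k=\partial_kV=pG(U^{p-1}Z^k),\qquad e=V^p-U^p,\qquad s^k=\int_\Omega eY^k .$$
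For all $(\delta,\xi)$, the definitions and the bounds on $G$ give
$$V=P+\lambda GP,\qquad 0<P\le V\lesssim U,\qquad |\partial_kP|+|Y^k|\lesssim V,\qquad\|Y^k\|\lesssim1 .$$
In particular $|s^k|\lesssim\|e\|_*$. Define
$$\theta(\delta)=\begin{cases}\delta&n=3,\\ \delta^2|\log\delta|&n=4,\\ \delta^2&n\ge5,\end{cases}\qquad\quad \beta(\delta)=\begin{cases}\delta^m&n\le5,\\ \delta^2|\log\delta|^{1/2}&n=6,\\ \delta^2&n\ge7.\end{cases}$$
In this section $\delta\to0$ and $\xi$ stays in a compact subset of $\Omega$.

**Lemma 3.**

(a) $|P-U|+|V-U|+|Y^k-Z^k|\lesssim rU$. *Also $\|P-U\|_{H^1(\Omega)}\to0$ and $\|V-P\|\lesssim\beta(\delta)$.*

(b) $|\partial_ke|\lesssim rU^p$, *and* $\|e\|_*+\|\partial_ke\|_*+\|P^p-U^p\|_*\lesssim\theta(\delta)$.

(c) *$V\gtrsim U$ on compact subsets of $\Omega$, and $Y^0\ge\frac m2V$ in $\Omega\setminus B(\xi,2\delta)$.*

(d) *If $n\ge4$, then $s^0>0$ and $s^0\simeq\|e\|_*\simeq\theta(\delta)$.*

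*Proof.* (a) The functions $P-U$ and $\partial_k(P-U)$ are harmonic, with boundary values $O(\delta^m)$ in $C^1$. So they are $O(\delta^m)$ in $L^\infty$ and in $H^1$.

Let $g(r)$ be $1$, $\log(2+1/r)$ or $r^{4-n}$ according as $n=3$, $n=4$ or $n\ge5$. Then
$$\int_\Omega|x-z|^{2-n}r(z)^{2-n}\,dz\lesssim g(r(x)).$$
Indeed, $r(z)\simeq r(x)$ where $|z-x|\le r(x)/2$, and $|z-x|\gtrsim r(x)+r(z)$ elsewhere. Hence $h=V-U=(P-U)+\lambda GP$ satisfies
$$|P-U|+|h|+|\partial_kh|\lesssim\delta^mg(r)\lesssim\min\{rU,\ \delta^{-m}\theta(\delta)\}.\tag{3}$$
Finally, (1) gives $\|V-P\|=\lambda\|P\|_*\lesssim\delta^m(\int_\Omega r^{6-2n})^{1/2}\simeq\beta(\delta)$.

(b) We have $\partial_ke=p(V^{p-1}-U^{p-1})Y^k+pU^{p-1}\partial_kh$. Since $P\le V\lesssim U$, (3) bounds all three functions by $C\delta^mg(r)U^{p-1}\lesssim rU^p$. By (1), their dual norms are
$$\lesssim\delta^{m+2}\Big(\int_\Omega r^{-6}g(r)^2\Big)^{1/2}\lesssim\theta(\delta).$$

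(c) On compact subsets, $V(x)\gtrsim\int_{B(\xi,\delta)}|x-z|^{2-n}U^p\,dz\gtrsim U(x)$. Outside $B(\xi,2\delta)$ we have $Z^0\ge\frac{3m}5U$, so
$$L(Y^0-\tfrac m2V)=U^{p-1}(pZ^0-\tfrac m2U)\ge0 .$$
The function $Y^0-\frac m2V$ vanishes on $\partial\Omega$ and is positive on $\partial B(\xi,2\delta)$ by (a). Apply the maximum principle.

(d) Write $\theta=\theta(\delta)$. By Taylor's formula and (3),
$$|eY^0-pU^{p-1}Z^0h|\lesssim U^{p-1}(\delta^mg)^2\lesssim\delta^{-m}\theta\,rU^p,$$
and the last function has integral $O(\delta\theta)$. Insert $h=(P-U)+\lambda GP$, use the symmetry of $G$, and then use (a):
$$s^0=\lambda\int_\Omega PY^0+O(\delta^{n-2}+\delta\theta)=\lambda\int_\Omega UZ^0+O\Big(\int_\Omega rU^2\Big)+o(\theta).$$
Here $\int_\Omega rU^2\simeq\delta^{n-2}\int_\Omega r^{5-2n}=o(\theta)$.

For $n\ge5$ we have $\delta^{-2}\int_\Omega UZ^0\to\int_{\mathbb R^n}\mathsf U\mathsf Z^0=\int_{\mathbb R^n}\mathsf U^2$. For $n=4$ we have $\mathsf U\mathsf Z^0\sim a^2|y|^{-4}$ at infinity, so $\int_\Omega UZ^0\simeq\delta^2|\log\delta|$. Thus $\theta\lesssim s^0\lesssim\|e\|_*\lesssim\theta$. ∎

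The next lemma replaces (d) when $n=3$ and $u_0=0$, and is used only in that case. Expansions of this kind appear in [6, 9].

**Lemma 4.** *Let $n=3$ and $\tau=\delta|\varphi(\xi)|+\delta^2$. Then $\|e\|_*\simeq\tau$, and there are constants $c_1,c_2>0$ such that*
$$s^0=-c_1\delta\varphi(\xi)-c_2\delta^2+o(\tau),\qquad (s^1,s^2,s^3)=-c_1\delta^2\nabla\varphi(\xi)+o(\tau).\tag{4}$$
*If (H2) holds and $\operatorname{dist}(\xi,K)=o(\delta)$, then $\|e\|_*\lesssim\max_k|s^k|$.*

*Proof.* Write $4\pi G(x,z)=\cos(\sqrt\lambda|x-z|)/|x-z|-H(x,z)$. The function $H$ is symmetric and solves $L_xH=0$ with smooth boundary data. So it is smooth in $\Omega\times\Omega$, and $\varphi(x)=H(x,x)$. For $x,z$ in a ball of small fixed radius about $\xi$, Taylor's formula gives
$$\frac1{|x-z|}-4\pi G(x,z)=\varphi(\xi)+\tfrac12\nabla\varphi(\xi)\cdot(x+z-2\xi)+\tfrac\lambda2|x-z|+O\big(r(x)^{3/2}+r(z)^{3/2}\big).$$
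Integrate against $U^5(z)\,dz/4\pi$, whose total mass is $a\delta^{1/2}$. The exterior of the ball contributes $O(\delta^{5/2})$ to each term. With $x=\xi+\delta y$ we obtain
$$\delta^{1/2}h(x)=-a\,\ell(y)+O(\delta r^{3/2}),\qquad \ell(y)=\delta\varphi(\xi)+\tfrac{\delta^2}2\big(\nabla\varphi(\xi)\cdot y+\lambda W(y)\big),$$
where $W(y)=(4\pi a)^{-1}\int_{\mathbb R^3}|y-z|\mathsf U^5(z)\,dz$. The formula also holds for $x$ outside the ball, where both $\delta^{1/2}h$ and $\ell$ are $O(\delta)$.

It follows that $\delta^{5/2}e(\xi+\delta y)$ is $O(\tau(1+|y|)^{-3})$, and equals $-5a\mathsf U^4\ell+o(\tau)$ for each fixed $y$. Hence (1) gives $\|e\|_*\lesssim\tau$. The radial functions $1$ and $W$ are linearly independent. So testing against two suitable fixed radial functions in $C_c^\infty(\mathbb R^3)$, in the variable $y$, gives $\|e\|_*\gtrsim\tau$.

By dominated convergence, $s^k=-5a\int\mathsf U^4\mathsf Z^k\ell+o(\tau)$. By parity this is (4), with
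$$c_1=\frac a2\int\mathsf U^5,\qquad c_2=\frac{a\lambda}2\,\frac d{dt}\Big|_{t=1}\Big(t^{1/2}\int\mathsf U^5(y)W(ty)\,dy\Big).$$
The function $W$ is positive, even and convex, hence nondecreasing along rays. So $c_2>0$.

Finally, suppose $\max_k|s^k|=o(\tau)$ along a subsequence. Then (4) gives $\varphi(\xi)=-(c_2/c_1+o(1))\delta$ and $\nabla\varphi(\xi)\to0$. If $\operatorname{dist}(\xi,K)=o(\delta)$, then $\varphi<0$ at a point of $K$ nearest to $\xi$. A limit of these points violates (H2). ∎

## 4. Several bubbles

Let $\omega(t)$ be $t$, $t|\log t|^{1/2}$ or $t^{p/2}$ according as $n\le5$, $n=6$ or $n\ge7$. In every case $\omega(t)^2=o(t)$ as $t\to0$. A subscript $i$ refers to the parameters $(\delta_i,\xi_i)$.

**Lemma 5.** *For any two bubbles with $q=q_{ij}\le\frac12$,*
$$\int_{\mathbb R^n}U_i^pU_j\le\delta_i^{-1}\int_{\mathbb R^n}r_iU_i^pU_j\lesssim q.\tag{5}$$
*Moreover, $M_{ij}=\max(U_i,U_j)^{p-1}\min(U_i,U_j)$ satisfies $\|M_{ij}\|_*\lesssim\omega(q)$.*

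*Proof.* Put $D=D_{ij}$. Since $D\le r_i+r_j$, we have $r_j\gtrsim D+r_i$ on $\{r_i\le r_j\}$, and symmetrically on the complement. Hence
$$\int r_i^{-n-1}r_j^{2-n}\lesssim D^{2-n}\int r_i^{-n-1}+\int(D+r_j)^{-n-1}r_j^{2-n}\lesssim D^{2-n}\delta_i^{-1}.$$
Multiplying by $\delta_i^{m+1}\delta_j^m$ gives (5).

By (1) and symmetry, it remains to show that $\int_{\{r_i\le r_j\}}r_i^2M_{ij}^2\lesssim\omega(q)^2$. This integral is scale invariant, so assume $\delta_i=1$. Put $r=r_i$ and $R=q^{-1/(n-2)}=D/\sqrt{\delta_j}$. Then $R\ge\sqrt{\delta_j}$, and on $\{r_i\le r_j\}$,
$$U_i\simeq r^{2-n},\qquad U_j\lesssim(R+r/\sqrt{\delta_j})^{2-n}\le(R+r/R)^{2-n}.$$
Since $M_{ij}$ is increasing in $U_i$ and in $U_j$, we get $M_{ij}\lesssim qr^{-4}$ for $r\le R$, and $M_{ij}\lesssim(R+r/R)^{-4}r^{2-n}$ for $r\ge R$. Use polar coordinates, and substitute $r=R^2/t$ in the second region:
$$\int_{\{r_i\le r_j\}}r^2M_{ij}^2\lesssim q^2\int_1^Rr^{n-7}dr+q^2\int_0^R\frac{t^{n-7}\,dt}{(1+1/t)^8}\lesssim q^2\Big(1+\int_1^Rt^{n-7}dt\Big)\simeq\omega(q)^2.\qquad∎$$

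A **configuration** is a sequence of parameters $(\delta_i,\xi_i)_{i=1}^\nu$ with centres in a fixed compact subset of $\Omega$, with $\delta_i\to0$, and with $q_{ij}\to0$ for $i\ne j$. We label it so that $\delta_1\ge\dots\ge\delta_\nu$.

If $u_0=0$, let $I=\{1,\dots,\nu\}$. If $u_0>0$, let $I=\{0,\dots,\nu\}$ and regard $u_0$ as the widest bubble. That is, fix $(\delta_0,\xi_0)$ with $\overline{B(\xi_0,2\delta_0)}\subset\Omega$, and put $U_0=U_{\delta_0,\xi_0}$ and $V_0=u_0$. Then $V_0\lesssim U_0$ and $q_{0i}\simeq\delta_i^m$. Set
$$\sigma=\sum_{i\in I}V_i,\qquad Q=\max_{i\ne j\in I}q_{ij},\qquad\eta=\max_{i\ge1}\|e_i\|_*,$$
with $Q=0$ if $I$ has one element.

By singling out the largest $V_i$ at each point, we see that $0\le\sigma^p-\sum_IV_i^p\lesssim\sum_{i\ne j}M_{ij}$. Therefore
$$\sigma^p-L\sigma=\Big(\sigma^p-\sum_IV_i^p\Big)+\sum_{i\ge1}e_i,\qquad\Big\|\sigma^p-\sum_IV_i^p\Big\|_*\lesssim\omega(Q).\tag{6}$$
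In particular $\Gamma(\sigma)\lesssim\omega(Q)+\eta\to0$.

Viewing a function $v$ **in frame $i$** means replacing it by $\delta_i^mv(\xi_i+\delta_i\,\cdot)$, extended by zero. For $i\ge1$, Lemma 3(a) shows that $V_i\to\mathsf U$ and $Y_i^k\to\mathsf Z^k$ locally uniformly in frame $i$. By (5), any bubble whose interaction with $U_i$ tends to zero converges to $0$ in $L^1_{\rm loc}$ in frame $i$.

**Lemma 6.** *Let $\sigma'$ be $u_0+\sum_{j=1}^\nu P_{\delta_j',\xi_j'}$ or $u_0+\sum_{j=1}^\nu V_{\delta_j',\xi_j'}$, with arbitrary parameters in $(0,\infty)\times\Omega$. If $\|\sigma'-\sigma\|\to0$, then after relabelling $\delta_i'/\delta_i\to1$ and $|\xi_i'-\xi_i|=o(\delta_i)$.*

*Proof.* Say that $j$ is attached to $i\ge1$ if $\delta_j'\simeq\delta_i$ and $|\xi_j'-\xi_i|\lesssim\delta_i$. Along a subsequence, the terms not attached to $i$ tend to $0$ in frame $i$, whereas $\sigma'\to\mathsf U$ there. So some $j$ is attached to each $i$.

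No $j$ is attached to two indices, because $Q\to0$. Hence exactly one $j$ is attached to each $i$. By Lemma 3(a), $U_{\delta_j',\xi_j'}\to\mathsf U$ in frame $i$, which is the claim. ∎

Let $T$ be the span of the $Y_i^k$, $1\le i\le\nu$, $0\le k\le n$. Let $\Pi$ be the orthogonal projection onto $T^\perp$. The Gram matrix
$$\langle Y_i^k,Y_j^l\rangle=p\int U_i^{p-1}Z_i^kY_j^l$$
converges to a positive diagonal matrix, by (5) for $i\ne j$ and by dominated convergence for $i=j$. Thus
$$\|v\|\lesssim\|\Pi v\|+\max_{i,k}|\langle v,Y_i^k\rangle|.\tag{7}$$

**Lemma 7.** *If $\rho\perp T$ and $\|\rho\|\to0$, then*
$$\|\rho\|\lesssim\Gamma(\sigma+\rho)+\omega(Q)+\eta.\tag{8}$$
*Moreover, there is such a $\rho$ with $\Pi F(\sigma+\rho)=0$.*

*Proof.* We first show that the self-adjoint operator $A=\Pi F'(\sigma)|_{T^\perp}$ has a uniformly bounded inverse. Otherwise there are $\phi\perp T$ with $\|\phi\|=1$ and $A\phi\to0$.

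We have $0\le(\sigma^{p-1}-V_i^{p-1})V_i\le\sigma^p-\sum_IV_j^p$. So (6) gives
$$\|(\sigma^{p-1}-V_i^{p-1})\psi\|_*\to0\quad\text{whenever }|\psi|\lesssim V_i.\tag{9}$$
Together with Lemma 3(b), this yields
$$\langle F'(\sigma)\phi,Y_i^k\rangle=-\int\big[\partial_ke_i+p(\sigma^{p-1}-V_i^{p-1})Y_i^k\big]\phi\to0 .$$
Hence $F'(\sigma)\phi\to0$ by (7).

For $i\ge1$, let $\phi_i$ be the weak limit of $\phi$ in $D^{1,2}(\mathbb R^n)$ in frame $i$. Test $F'(\sigma)\phi$ with a function that is a fixed element of $C_c^\infty(\mathbb R^n)$ in that frame. By (9), $-\Delta\phi_i=p\mathsf U^{p-1}\phi_i$. The condition $\phi\perp Y_i^k$ gives $\int\mathsf U^{p-1}\mathsf Z^k\phi_i=0$ for all $k$. So $\phi_i=0$.

If $u_0>0$, the same test with $\psi\in C_c^\infty(\Omega)$ shows that the weak limit of $\phi$ lies in the kernel of $L-pu_0^{p-1}$. It therefore vanishes too.

By Rellich's theorem, $\phi^2\rightharpoonup0$ in $L^{n/(n-2)}$ in every frame. Since $\mathsf U^{p-1}\in L^{n/2}$, we reach the contradiction
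$$1=\langle F'(\sigma)\phi,\phi\rangle+p\int\sigma^{p-1}\phi^2\lesssim o(1)+\sum_{i\in I}\int U_i^{p-1}\phi^2\to0 .$$

Now write $\Pi F(\sigma+\rho)=\Pi F(\sigma)+A\rho+\mathcal N(\rho)$ for $\rho\perp T$. Then $\mathcal N(0)=0$, and the Lipschitz constant of $\mathcal N$ on $\{\|\rho\|\le t\}$ tends to zero with $t$, uniformly along the sequence. This gives $\|\rho\|\lesssim\Gamma(\sigma+\rho)+\Gamma(\sigma)$, and hence (8). It also shows that $\rho\mapsto-A^{-1}(\Pi F(\sigma)+\mathcal N(\rho))$ is a contraction of the ball of radius $2\|A^{-1}\|\Gamma(\sigma)$ in $T^\perp$. Its fixed point is the required $\rho$. ∎

## 5. The convexity argument

**Proposition 8.** *Let $u=\sigma+\rho$ with $\rho\perp T$ and $\|\rho\|\to0$. Put $E=\Gamma(u)+Q+\eta$. For $1\le i\le\nu$ and $0\le k\le n$, with $j$ ranging over $I$,*
$$|\langle F(u),Y_i^k\rangle+s_i^k|\lesssim Q+o(E),\tag{10}$$
$$\sum_{j<i}q_{ij}\lesssim\Gamma(u)+(s_i^0)_-+\sum_{j>i}q_{ij}+o(E).\tag{11}$$

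*Proof.* First, $E\to0$ by (2) and (6), and
$$\|\rho\|^2+\theta(\delta_i)\|\rho\|=o(E).\tag{12}$$
For the first term, use (8) and $\omega(Q)^2=o(Q)$. For the second, use $\theta(\delta_i)\lesssim\eta$ if $n\ge4$, and $\|\rho\|\lesssim E$ if $n=3$.

*The identity.* Expand around the single bubble $V_i$. Put
$$w=u-V_i=\rho+\sum_{j\ne i}V_j,\qquad N=u_+^p-V_i^p-pV_i^{p-1}w .$$
By convexity, $N\ge0$. Since $\langle V_i,Y_i^k\rangle=\int U_i^pY_i^k$ and $\langle w,Y_i^k\rangle=p\int U_i^{p-1}Z_i^kw$, we have
$$-\langle F(u),Y_i^k\rangle=s_i^k+\int(\partial_ke_i)\,w+\int NY_i^k.\tag{13}$$
By Lemma 3(b), (5) and (12), the middle term is $O(\theta(\delta_i)\|\rho\|+\delta_iQ)=o(E)$.

*Upper bounds for $N$.* Considering the cases $|w|\le V_i/2$ and $|w|>V_i/2$ gives $N\lesssim(V_i+|w|)^{p-2}w^2$. The function $\Psi(s,t)=st^2(s+t)^{p-2}$ is homogeneous and increasing in each variable. Hence
$$NV_i\lesssim\Psi(U_i,|\rho|)+\sum_{j\ne i}\Psi(U_i,U_j).$$
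We have $\Psi(s,t)\le(s+t)^{p-1}t^2$ and $\Psi(s,t)\lesssim s^pt+st^p$. So Sobolev's inequality and (5) give
$$\int\Psi(U_i,|\rho|)\lesssim\|\rho\|^2,\qquad\int\Psi(U_i,U_j)\lesssim q_{ij}.$$
Since $|Y_i^k|\lesssim V_i$, this proves (10).

Let $B_j=B(\xi_j,2\delta_j)$. If $j<i$, then $\delta_j\ge\delta_i$, so $r_j\gtrsim D_{ij}$ on $B_i$. Thus $U_j\lesssim q_{ij}U_i$ on $B_i$, and $\int_{B_i}\Psi(U_i,U_j)\lesssim q_{ij}^2$. It follows that
$$\int_{B_i}NV_i\lesssim\sum_{j>i}q_{ij}+o(E).\tag{14}$$

*Lower bound for $N$.* Let $j\ne i$. In frame $j$, almost everywhere along a subsequence, $V_i$ tends to $0$ and $u$ tends to a positive function on $B(0,2)$. That function is $\mathsf U$, or a rescaling of $u_0$ if $j=0$. Since $N\ge0$, Fatou's lemma gives
$$\int_{B_j}N\gtrsim\delta_j^{\,n-mp}=\delta_j^m .$$
On $B_j$ we have $r_i\lesssim D_{ij}$, so Lemma 3(c) gives $V_i\gtrsim U_i\gtrsim q_{ij}\delta_j^{-m}$. Therefore
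$$\int_\Omega NV_i\gtrsim q_{ij}.\tag{15}$$

Finally, Lemma 3(c) gives $Y_i^0\ge\frac m2V_i-CV_i\mathbf 1_{B_i}$. Since $N\ge0$, (13) implies
$$\frac m2\int_\Omega NV_i\le C\Gamma(u)+(s_i^0)_-+C\int_{B_i}NV_i+o(E).$$
Inserting (14) and (15) proves (11). ∎

## 6. Proof of Theorem 1(a)

By the usual contradiction argument, it suffices to take a sequence of $\varepsilon$-close functions $u$ with $\varepsilon\to0$, and to find $\sigma'\in\mathcal M$ with $\|u-\sigma'\|\lesssim\zeta(\Gamma)$ along a subsequence. Here $\Gamma=\Gamma(u)$.

**Choice of parameters.** Minimize $\|u-u_0-\sum_{i\ge1}V_{\delta_i,\xi_i}\|$ over the compact set
$$\tilde\delta_i/2\le\delta_i\le2\tilde\delta_i,\qquad|\xi_i-\tilde\xi_i|\le\tilde\delta_i .$$
The minimum tends to zero by Lemma 3(a). By Lemma 6, the minimizer satisfies $\delta_i/\tilde\delta_i\to1$ and $|\xi_i-\tilde\xi_i|=o(\delta_i)$, so it is an interior point. We obtain a configuration with $u=\sigma+\rho$, $\rho\perp T$ and $\|\rho\|\to0$.

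**The interactions.** For every $i>\min I$ we have $(s_i^0)_-=o(Q)$:

- If $n\ge4$, then $s_i^0>0$.
- If $n=3$ and $u_0>0$, then $|s_i^0|\lesssim\delta_i=o(q_{0i})$.
- If $n=3$ and $u_0=0$, then $i\ge2$. By (H1) and (4), $(s_i^0)_-=o(\delta_i)$. Also $\delta_i\le\sqrt{\delta_1\delta_i}\lesssim q_{1i}$.

Apply (11) for $i=\nu,\nu-1,\dots,\min I+1$. At each step, the terms $q_{ij}$ with $j>i$ have already been estimated. Hence
$$Q\lesssim\Gamma+o(E).$$

**The one-bubble errors.** If $n=3$ and $u_0>0$, then $\eta\lesssim\delta_1\lesssim Q$. In all other cases, Lemma 3(d) or Lemma 4, followed by (10), gives
$$\eta\lesssim\max_{i,k}|s_i^k|\lesssim\Gamma+Q+o(E).$$
Thus $E\lesssim\Gamma+o(E)$, that is,
$$Q+\eta\lesssim\Gamma .$$
In particular, $\delta_1^m\lesssim\Gamma$ if $u_0>0$, and $\delta_1^2\lesssim\Gamma$ if $n\ge5$.

**Conclusion.** By (8) and Lemma 3(a),
$$\|u-\sigma\|\lesssim\Gamma+\omega(Q),\qquad\Big\|u-u_0-\sum_{i\ge1}P_i\Big\|\lesssim\Gamma+\omega(Q)+\beta(\delta_1).$$
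The first bound settles the case $n\le4$, $u_0=0$. The second settles the other cases, by the following bounds.

| Case | $\omega(Q)\lesssim$ | $\beta(\delta_1)\lesssim$ |
|---|---|---|
| $n\le5$, $u_0>0$ | $\Gamma$ | $\Gamma$ |
| $n=5$, $u_0=0$ | $\Gamma$ | $\Gamma^{3/4}$ |
| $n=6$ | $\Gamma\lvert\log\Gamma\rvert^{1/2}$ | $\Gamma\lvert\log\Gamma\rvert^{1/2}$ |
| $n\ge7$, $\nu\ge2$ | $\Gamma^{p/2}$ | $\Gamma$ |
| $n\ge7$, $\nu=1$ | $\delta_1^{(n+2)/4}\lesssim\Gamma$ | $\Gamma$ |

The last row uses $Q\lesssim\delta_1^m$. ∎

## 7. Proof of Theorem 1(b)

**Functions with small residual.** Every configuration admits functions $u\ge0$ with
$$\|u-\sigma\|\to0,\qquad\Gamma(u)\lesssim\max_{i,k}|s_i^k|+Q+o(\eta).\tag{16}$$
Indeed, Lemma 7 provides $v=\sigma+\rho$ with $\Pi F(v)=0$. By (7) and (10), $v$ satisfies (16). Since $\langle F(v),v_-\rangle=-\|v_-\|^2$, we have $\|v_-\|\le\Gamma(v)$. By (2), $u=v_+$ also satisfies (16).

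**The configuration.** Put all centres at one point of $K$, and take $\delta_i=\delta^{1+2(i-1)/m}$ with $\delta\to0$. Then $q_{ij}\lesssim\delta^2$ for distinct $i,j\ge1$. By Lemma 3(a), any $u\ge0$ with $\|u-\sigma\|\to0$ is $\varepsilon$-close with $\varepsilon\to0$.

To bound $\operatorname{dist}(u,\mathcal M)$ from below, we need only consider competitors $\sigma'\in\mathcal M$ with $\|u-\sigma'\|\to0$. Lemma 6 applies to their parameters, and (2) gives
$$\|u-\sigma'\|\gtrsim|\Gamma(u)-\Gamma(\sigma')|.\tag{17}$$

**The cases $\zeta(t)=t$.** By (6), (2) and Lemma 3, $\Gamma(\sigma)+\Gamma(\sigma')\lesssim\delta^{1/2}$. Take $u=(1+t)\sigma$ with $t=\delta^{1/4}$. Then
$$F(u)=(1+t)^pF(\sigma)-\big((1+t)^p-(1+t)\big)\sigma,$$
so $\Gamma(u)\simeq t$. By (17), $\|u-\sigma'\|\gtrsim\Gamma(u)$.

**The other cases.** Now $n\ge5$, $Q+\eta\lesssim\delta^2$ and $\delta^2=o(\zeta(\delta^2))$. Take $u$ from (16), so that $\Gamma(u)\lesssim\delta^2$. We claim that every competitor satisfies
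$$\Gamma(\sigma')\gtrsim\zeta(\delta^2).\tag{18}$$
Then (17) gives $\operatorname{dist}(u,\mathcal M)\gtrsim\zeta(\delta^2)\gtrsim\zeta(\Gamma(u))$, and part (a) shows that $\Gamma(u)>0$.

To prove (18), drop the primes on the parameters and write $\sigma'=u_0+\sum P_i$. Then
$$(\sigma')^p-L\sigma'=J+\lambda\sum P_i+\sum(P_i^p-U_i^p),\qquad J=(\sigma')^p-u_0^p-\sum P_i^p\ge0 .$$
By Lemma 3(b) and the monotonicity of the dual norm,
$$\Gamma(\sigma')\ge\max\{\|J\|_*,\ \lambda\|P_1\|_*\}-C\delta^2 .$$

If $n=5$ or $6$, use Lemma 3(a) to fix a small $b>0$ such that $P_1\ge U_1/2$ on $\{r_1<b\}\subset\Omega$. Let $\psi=(r_1^{4-n}-b^{4-n})_+$ and $X=\int_{\{r_1<b\}}r_1^{6-2n}$. Then $\|\psi\|^2\lesssim X$ and $\int P_1\psi\gtrsim\delta^mX$. Hence
$$\|P_1\|_*\gtrsim\delta^mX^{1/2}\simeq\beta(\delta)\simeq\zeta(\delta^2).$$

If $n\ge7$ and $\nu\ge2$, let $b=\sqrt{\delta_1\delta_2}\simeq\delta^{1+1/m}$. On $B(\xi_2,b)$ both $P_1$ and $P_2$ are $\gtrsim\delta^{-m}$, so $J\gtrsim\delta^{-m-2}$ there. Testing with $(b-|x-\xi_2|)_+$ gives
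$$\|J\|_*\gtrsim(b/\delta)^{m+2}\simeq\delta^p=\zeta(\delta^2).$$
This proves (18) and completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 2

This section is not needed for Theorem 1. Let $n=3$ and $u_0=0$.

**Necessity of (H2).** If (H2) fails, there are points $\xi\in K$ with $0>\varphi(\xi)\to0$ and $\nabla\varphi(\xi)\to0$. Put
$$\delta=-c_1\varphi(\xi)/c_2,\qquad\xi_i=\xi,\qquad\delta_i=\delta^{6i-5}.$$
Then $Q\lesssim\delta^3$. Lemma 4 gives $\eta\simeq\delta^2$ and $s_i^k=o(\delta^2)$ for all $i,k$. So the function $u$ from (16) has $\Gamma(u)=o(\delta^2)$.

Let $\sigma'\in\mathcal M$ satisfy $\|u-\sigma'\|\to0$, and let $e_1'$ be the error of its widest bubble. By Lemma 6, (6) and Lemma 4,
$$\Gamma(\sigma')\ge\|e_1'\|_*-C\delta^3\gtrsim\delta^2 .$$
By (17), $\operatorname{dist}(u,\mathcal M)\gtrsim\delta^2$. So the linear estimate fails.

**An example.** We now display the dependence of $\varphi$ on $\lambda$. Let $(\lambda_j,\phi_j)$ be the $L^2$-normalized Dirichlet eigenpairs, and let $G_0$ be the Green function of $-\Delta$. The resolvent identity gives
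$$\varphi_\lambda=\varphi_0-4\pi\sum_j\frac{\lambda\,\phi_j^2}{\lambda_j(\lambda_j-\lambda)},\qquad\sum_j\frac{\phi_j(x)^2}{\lambda_j^2}=\int_\Omega G_0(x,z)^2dz\le\operatorname{diam}\Omega.\tag{19}$$
Thus $\varphi_\lambda(x)$ is jointly continuous and decreasing in $\lambda$. It tends to $+\infty$ at $\partial\Omega$, because $\varphi_0$ does. It tends to $-\infty$ locally uniformly as $\lambda\uparrow\lambda_1$. By the maximum principle, it decreases when the domain grows.

Let $\Omega\subset(-4,4)\times(-1,1)^2$ be a smooth dumbbell containing the unit balls centred at $x_\pm=(\pm2,0,0)$. Suppose its neck $\Omega\cap\{|x_1|<\frac12\}$ lies within distance $\kappa$ of the $x_1$-axis. Then $\lambda_1>\pi^2/2>3$. Comparison with the unit ball gives
$$\varphi_3(x_\pm)\le\sqrt3\cot\sqrt3<0 .$$
Comparison with the exterior of $B((0,0,2\kappa),\kappa)$ gives $\varphi_0\ge1/(8\kappa)$ on $\Omega\cap\{x_1=0\}$. Fix $\kappa$ so small that, by (19), $\varphi_3>0$ on this cross-section.

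Consider the set of $\lambda\in[3,\lambda_1)$ for which $x_+$ and $x_-$ can be joined by a path in $\{\varphi_\lambda<0\}$. It is nonempty and relatively open, and it does not contain $3$. So it does not contain its infimum $\mu$. Take $\lambda=\mu$ and $K=\overline{\{\varphi_\mu<0\}}$. This is a compact subset of $\Omega$ satisfying (H1).

Suppose (H2) held. Then $\nabla\varphi_\mu\ne0$ on the boundary of the component $A$ of $\{\varphi_\mu<0\}$ containing $x_+$. For small $t>0$, $\varphi_\mu$ would be positive on the compact set $\{\operatorname{dist}(\cdot,A)=t\}$, which separates $x_+$ from $x_-$. This positivity would persist for $\lambda$ slightly larger than $\mu$, contradicting the definition of $\mu$. So (H2) fails. ∎
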